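# The periodic modified KdV hierarchy: sharp unconditional well-posedness, and renormalized flows on $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the focusing and defocusing fifth-order modified KdV equations on the circle are unconditionally globally well-posed in $H^s$ for $s\ge1$, and ill-posed for $s<1$. After one explicit translation is removed, the flow extends continuously to $H^s$ for every $s\ge0$. More generally, the equation of order $2N+1$ in the hierarchy, $N\ge2$, is unconditionally globally well-posed exactly when $s\ge N-1$. After renormalization by the lower flows, it is globally well-posed in $L^2$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We write $\int$ for the mean over $\mathbb T$, $\langle f,g\rangle=\int fg$, $\|\cdot\|$ for the $L^2$ norm, and $\|f\|_A=\sum_\xi|\hat f(\xi)|$. Gradients refer to $\langle\cdot,\cdot\rangle$. The unknown $u$ is real, and $\sigma=1$ (defocusing) or $\sigma=-1$ (focusing). The fifth-order modified KdV equation is
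$$
u_t-\partial^5u+\sigma\,(40uu_xu_{xx}+10u^2u_{xxx}+10u_x^3)-30u^4u_x=0. \tag{1.1}
$$

To define the hierarchy, let $w=\sum_{j\ge0}h^jw_j$ be the formal solution of the Zakharov–Shabat Riccati equation [12]
$$
w-hw'=u-\sigma h^2uw^2. \tag{1.2}
$$
Put $H_j=\frac{(-1)^j}{2}\int uw_{2j}$ and $X_j=\partial\nabla H_j$. Then
$$
H_0=\tfrac12\!\int u^2,\qquad H_1=\tfrac12\!\int (u_x^2+\sigma u^4),\qquad H_2=\int(\tfrac12u_{xx}^2+5\sigma u^2u_x^2+u^6),
$$
and (1.1) is $u_t=X_2(u)$.

Write $H_N=\frac12\|\partial^Nu\|^2+G_N$. A monomial of degree $2\ell\ge4$ in $G_N$ contains $2N+2-2\ell$ derivatives. Integrating by parts, we may arrange that the highest derivative in each monomial occurs at least twice. Hence, if $m=N-1\ge1$,
$$
G_N=\alpha_N\int u^2(\partial^mu)^2+\int Q(u,\dots,\partial^{m-1}u)
$$
for a constant $\alpha_N$ and a polynomial $Q$. With $Q_j$ the partial derivatives of $Q$,
$$
\nabla G_N=2\alpha_Nu(\partial^mu)^2+2\alpha_N(-\partial)^m(u^2\partial^mu)+\sum_{j<m}(-\partial)^jQ_j(u,\dots,\partial^{m-1}u). \tag{1.3}
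$$
This map is continuous from $H^m$ to $H^{-m}$ and bounded on bounded sets. Thus $u_t=X_N(u)$ makes sense in distributions for $u\in L^\infty_tH^{N-1}$.

### Previous results

Kwak [1] proved local well-posedness of (1.1) for $\sigma=1$ and $s>2$. There, uniqueness holds in an auxiliary space and continuity holds on level sets of $H_0,H_1$. Kwak and Lee [2] obtained global well-posedness in $H^2$.

Kato and Tsugawa [3] proved unconditional local well-posedness for $s\ge3/2$, for both signs and for many non-integrable coefficients. They observed that (1.1) makes sense for $s\ge1$, and conjectured that $3/2$ can be lowered.

Two works on related equations go lower in the defocusing case.

* Klaus, Koch and Liu [4] treat the Gardner hierarchy. This is the defocusing hierarchy, up to adding a constant to $u$ and taking linear combinations of the flows. On the circle they prove existence and uniqueness for the $N$th equation in $C(\mathbb R;H^N)$, and extend the solution map continuously to $H^{N-1}$.
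* Kappeler and Molnar [5] prove that the periodic fifth-order KdV flow extends continuously to $L^2$ and not below. They also show that its frequencies, minus a divergent transport term, extend to $H^s$ for $s>-1$. Under the Miura map these ranges correspond to $s\ge1$ and $s>0$ for the defocusing equation (1.1).

For $N=1$, well-posedness in $L^2(\mathbb T)$ is due to Kappeler and Topalov [10] when $\sigma=1$. Forlano [11] treats both signs.

### Results

Throughout, $N\ge2$ and $\sigma=\pm1$.

**Theorem 1 (unconditional global well-posedness).** Let $X=X_N+\sum_{j<N}c_jX_j$ with real constants $c_j$.

(a) For $s\ge N-1$ and $u_0\in H^s$, the equation $u_t=X(u)$ has a solution $S(t)u_0\in C(\mathbb R;H^s)$ with datum $u_0$. The map $(t,u_0)\mapsto S(t)u_0$ is continuous from $\mathbb R\times H^s$ to $H^s$, and $\sup_t\|S(t)u_0\|_{H^s}\le C(\|u_0\|_{H^s})$.

(b) Let $I\ni0$ be an interval. Every distributional solution $u\in L^\infty(I;H^{N-1})$, taken in its weakly continuous representative, equals $S(t)u(0)$.

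Write $S_N$ for the flow of $X_N$.

**Theorem 2 (sharpness).** Suppose $u_{0,n}\rightharpoonup u_0$ in $H^{N-1}$ and $\|\partial^{N-1}(u_{0,n}-u_0)\|^2\to\mu_0$. Then, for all $T>0$ and $s<N-1$,
$$
S_N(t)u_{0,n}\longrightarrow (S_N(t)u_0)\big(\cdot+(4N+2)\sigma\mu_0t\big)\quad\text{in }C([-T,T];H^s).
$$
Moreover, every nonconstant $u_0\in H^s$, $s<N-1$, is the $H^s$ limit of smooth data whose solutions do not converge in $C([0,T];\mathcal D')$.

**Theorem 3 (renormalized flows on $L^2$).** There are real functionals $c_0,\dots,c_{N-1}$ on $C^\infty(\mathbb T)$, conserved by all the flows of Theorem 1, such that the solution map of
$$
u_t=X_N(u)+\sum_{j<N}c_j(u_0)X_j(u),\qquad u(0)=u_0\in C^\infty,
$$
extends uniquely to a jointly continuous flow $\mathbb R\times H^s\to H^s$ for every $s\ge0$.

For $N=2$ one can take $c_1=0$ and $c_0=-20\sigma H_1$. That is, if $u$ solves (1.1), then
$$
u_0\longmapsto u\Big(t,\;x-10t\!\int(\sigma u_{0,x}^2+u_0^4)\Big)
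$$
extends to a global continuous flow on $L^2(\mathbb T)$.

**What is new.** For $\sigma=1$, existence and continuity at $s=N-1$ should be credited to [4]. For $N=2$ and $\sigma=1$, the ill-posedness statement and the range $s>0$ of Theorem 3 have KdV counterparts in [5]. To my knowledge, the following are new.

1. Unconditional uniqueness at the sharp regularity. For (1.1) this lowers $3/2$ to $1$, and proves the conjecture of [3] in the integrable case. For general $N$ it gains a full derivative over [4].
2. Theorem 3 at the endpoint $L^2$, and Theorems 2 and 3 for all $N\ge3$.
3. The focusing case of all three theorems.

We do not treat non-integrable coefficients. Below $H^{N-1}$, the solutions in Theorem 3 are defined as limits of smooth solutions. For $N\ge3$ the $c_j$ are not given in closed form.

The proofs are self-contained, but use several known ideas. Existence follows the commuting flows method of Killip and Vişan [6], as in [4]. Lemma 2.3 follows ideas of [7,8], and the use of weak limits for ill-posedness follows Molinet [9]. In Section 5, the periodic flows are those of the classical action variables [13], and expanding powers of the quasimomentum at each spectral gap is an idea from [5].

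## 2. The generating function

### 2.1. Identities

For $h\in\mathbb C\setminus\{0\}$ put $z=i/h$, and assume $z\notin\mathbb Z$. Let $R_h=(1-h\partial)^{-1}$, so that $hR_h$ has symbol $i/(z+\xi)$. With $y=hw$, equation (1.2) becomes
$$
y=hR_h(u-\sigma uy^2). \tag{2.1}
$$
Set
$$
\beta(z)=\Big(\sum_\xi|z+\xi|^{-2}\Big)^{1/2},\qquad \varepsilon(z;u)=\sum_\xi\frac{|\hat u(\xi)|}{|z+\xi|}\le\beta\|u\|.
$$
Call $(z,u)$ *admissible* if $u\in L^2$ and $\varepsilon(1+\beta\|u\|)<1/8$. This condition is open, and is invariant under $z\mapsto-z$ and $z\mapsto\bar z$.

For admissible $(z,u)$, the right side of (2.1) is a $\frac12$-contraction of the ball $\|y\|_A\le\frac14(1+\beta\|u\|)^{-1}$. Its fixed point satisfies $\|y\|_A\le2\varepsilon<1/4$. As an element of $H^1$, it is holomorphic in $z$ and smooth in $u$.

Let $w_\pm$ be the solutions for $\pm h$. Define
$$
F=\tfrac12\!\int uw_+,\quad D=1+\sigma h^2w_+w_-,\quad a_\pm=\frac{w_\pm}{D},\quad \gamma=\frac2D-1,\quad p=\frac{a_++a_-}2,\quad Y=p'.
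$$
Note that $|D-1|<1/16$. From $hw_\pm'=\pm(w_\pm-u+\sigma h^2uw_\pm^2)$ we get
$$
D'=\sigma hu(w_+-w_-)D,\qquad ha_\pm'=\pm(a_\pm-u\gamma), \tag{2.2}
$$
and then
$$
2hY=a_+-a_-,\quad h^2p''=p-u\gamma,\quad \gamma'=-4\sigma h^2up',\quad \gamma^2+4\sigma h^2a_+a_-=1. \tag{2.3}
$$
Differentials in $u$ are extended complex-linearly. A tilde denotes evaluation at a second admissible parameter $\tilde h$.

**Lemma 2.1.** $F$ is even in $h$, and $\nabla F=p$. Moreover,
$$
\langle u,Y\rangle=0,\qquad\langle\tilde p,Y\rangle=0,\qquad dY[\tilde Y]=d\tilde Y[Y].
$$

*Proof.* Integrating $(\log D)'=\sigma hu(w_+-w_-)$ shows that $F$ is even.

The variation $\dot w$ of $w_+$ in the direction $f$ satisfies
$$\dot w-h\dot w'+2\sigma h^2uw_+\dot w=f(1-\sigma h^2w_+^2).$$
By (2.2), $a_-+ha_-'+2\sigma h^2uw_+a_-=u$. Hence $\langle u,\dot w\rangle=\langle a_-(1-\sigma h^2w_+^2),f\rangle$, and
$$\nabla F=\tfrac12\big(w_++a_-(1-\sigma h^2w_+^2)\big)=p.$$

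Integrating the formula for $\gamma'$ gives $\langle u,Y\rangle=0$. By (2.3),
$$
h^{-2}\langle p,\tilde p'\rangle=\langle p'',\tilde p'\rangle-\frac{\sigma}{4h^2\tilde h^2}\langle\gamma,\tilde\gamma'\rangle .
$$
Both $\langle p,\tilde p'\rangle$ and the right side are antisymmetric in $(h,\tilde h)$. So $(h^{-2}-\tilde h^{-2})\langle p,\tilde p'\rangle=0$. If $h^2=\tilde h^2$, then $p=\tilde p$. In either case $\langle\tilde p,p'\rangle=0$.

Differentiating this identity in $u$ and using the symmetry of the Hessians gives $dp[\tilde Y]=d\tilde p[Y]$. Now apply $\partial$. ∎

By (2.1),
$$
F=\frac12\sum_\xi\frac{|\hat u(\xi)|^2}{1+h^2\xi^2}+G,\qquad G=-\frac\sigma2\int (R_{-h}u)\,u\,y^2. \tag{2.4}
$$

### 2.2. Small real $h$

For real $0<|h|\le1$ we have $\beta^2\lesssim|h|$. So all sufficiently small real $h$ are admissible, uniformly on bounded subsets of $L^2$. Also $R_h$ is convolution with a probability measure, so $\|w_\pm\|_{L^4}\le2\|u\|_{L^4}$. Thus (2.4) gives
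$$
|G|\lesssim|h|\,\|u\|^4,\qquad |G|\lesssim h^2\|u\|_{L^4}^4. \tag{2.5}
$$
In particular $F\to H_0$ as $h\to0$. At $h=0$ we set $F=H_0$ and $p=u$.

**Lemma 2.2.** Let $m\ge1$ be an integer and $\mathcal O=\{u\in H^m:\|u\|_A<M\}$. There is $h_0=h_0(M)>0$ such that the following hold.

(a) For $n\le2m+2$, the derivatives $\partial_h^nG\in\mathbb R$ and $\partial_h^n\nabla G\in H^{-m}$ exist and are continuous on $[-h_0,h_0]\times\mathcal O$. They are bounded when $u$ is bounded in $H^m$.

(b) For fixed $0<|h|\le h_0$, the map $p:\mathcal O\to H^{m+1}$ is smooth, and $p$ and $dp$ are bounded on bounded sets.

*Proof.* Iterating (2.1) gives $w=\sum_{\ell\ge1}h^{2\ell-2}w^{[\ell]}$, where
$$
w^{[1]}=R_hu,\qquad w^{[\ell]}=-\sigma R_h\Big(u\sum_{i+j=\ell}w^{[i]}w^{[j]}\Big).
$$
The term $w^{[\ell]}$ is $(2\ell-1)$-linear in $u$. Its symbol $b_\ell$ is, up to sign, a sum of at most $4^\ell$ products of $2\ell-1$ factors $(1-ihS)^{-1}$, where each $S$ is a sum of input frequencies.

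Take $h_0\le\min(1,1/(4M))$ small. The series converges in $A$, and by uniqueness its sum is the solution constructed above. Placing the weight $\langle\xi\rangle^m$ on the largest input frequency shows that the series and its $u$-derivatives converge in $H^m$, uniformly on bounded subsets of $\mathcal O$. Equation (2.1) gains one more derivative. Since $H^{m+1}$ is an algebra and $|D-1|<1/16$, part (b) follows.

For (a), write
$$
G=\frac12\sum_{\ell\ge2}\ \sum_{\xi_1+\dots+\xi_{2\ell}=0}h^{2\ell-2}b_\ell\prod_i\hat u(\xi_i),
$$
and put $\xi^*=\max_i\langle\xi_i\rangle$. We have $|\partial_h^j(1-ihS)^{-1}|\le j!\min(|S|,|h|^{-1})^j$. Apply Leibniz' rule first to $h^2b_\ell$, where the factor $h^2$ saves two powers of $\xi^*$, and then to its product with $h^{2\ell-4}$. For $n\le2m+2$ this gives
$$
|\partial_h^n(h^{2\ell-2}b_\ell)|\le C\ell^C(2h_0)^{2\ell}(\xi^*)^{2m},
$$
with $C$ independent of $\ell$.

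The second largest $\langle\xi_i\rangle$ is at least $\xi^*/(2\ell)$. By Young's inequality,
$$
\sum_{\xi_1+\dots+\xi_{2\ell}=0}(\xi^*)^{2m}\prod_i|\hat f_i(\xi_i)|\le(2\ell)^m\sum_{i\ne j}\|f_i\|_{H^m}\|f_j\|_{H^m}\prod_{k\ne i,j}\|f_k\|_A .
$$
Use this with all but at most two of the $f_i$ equal to $u$. The sum over $\ell$ converges because $2h_0M\le1/2$. We obtain the bounds in (a), and local Lipschitz dependence on $u$ uniformly in $h$. Differentiability and continuity in $h$ follow by dominated convergence on the Fourier side. ∎

The Taylor expansion of this series at $h=0$ is the formal solution of (1.2). So the coefficients of $h^{2j}$ in $F$, $G$ and $Y$ are $(-1)^jH_j$, $(-1)^jG_j$ and $(-1)^jX_j$.

We extract these coefficients by finite differences. For $a\in\{0,1\}$ put
$$
\delta_h^{n,a}f=\frac1{n!}\sum_{r=0}^n(-1)^r\binom nr f(\sqrt{r+a}\,h).
$$
If $f$ is even and $C^{2n}$, with Taylor coefficient $(-1)^nf_n$ at $h^{2n}$, then Taylor's theorem gives
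$$
|h^{-2n}\delta_h^{n,a}f-f_n|\lesssim\sup_{|h'|\le\sqrt{n+1}\,|h|}|f^{(2n)}(h')-f^{(2n)}(0)|. \tag{2.6}
$$
The same holds for Banach-valued $f$.

### 2.3. Isospectral classes

For $u,v\in L^2$, write $u\sim v$ if $F(h;u)=F(h;v)$ for all sufficiently small $h>0$. Then $\|u\|=\|v\|$. By analyticity, the equality holds on an interval depending only on this norm. Hence classes are closed.

Let $[B]$ be the union of the classes meeting $B$. A *class function* is a function that is constant on classes.

**Lemma 2.3.** Let $s\ge0$. If $B$ is bounded in $H^s$, so is $[B]$. If $B$ is precompact in $H^s$, so is $[B]$.

*Proof.* Applying $\delta_h^{n,0}$ to $(1+h^2\xi^2)^{-1}$ gives $\rho_n(h\xi)$, where $\rho_n(x)=x^{2n}\prod_{r=1}^n(1+rx^2)^{-1}$. Let $(\ast_{n,\theta})$ be the statement that
$$
\sum_\xi\rho_n(h\xi)|\hat v(\xi)|^2\le\sum_\xi\rho_n(h\xi)|\hat u(\xi)|^2+Ch^\theta
$$
uniformly for small $h>0$ and $v\sim u\in B$. By (2.4) and (2.5), $(\ast_{1,1})$ holds. It controls the Fourier tails of $v$ and proves the case $s=0$.

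Suppose $(\ast_{n,\theta})$ holds with $0<2s<\theta\le2n$. The function $\chi(a)=\int_0^a\rho_n(x)x^{-2s-1}dx$ is increasing and bounded, and $\chi(0+)=0$. Integrating against $h^{-2s-1}dh$ over $(0,h_1)$ gives
$$
\chi(1)\sum_{|\xi|\ge1/h_1}|\xi|^{2s}|\hat v(\xi)|^2\le\sum_\xi\chi(h_1|\xi|)|\xi|^{2s}|\hat u(\xi)|^2+Ch_1^{\theta-2s}.
$$
This proves boundedness. If $B$ is precompact, the right side tends to $0$ uniformly as $h_1\to0$, which proves precompactness.

It remains to reach $\theta>2s$. If $s<1/4$, then $(\ast_{1,1})$ suffices. If $s\ge1/4$, the preceding argument with exponent $1/4$ bounds $[B]$ in $H^{1/4}\subset L^4$, and (2.5) gives $(\ast_{1,2})$.

If $(\ast_{n,2n})$ holds and $s\ge n$, divide by $h^{2n}$ and let $h\to0$. Fatou's lemma bounds $[B]$ in $H^n$. Lemma 2.2(a) and (2.6) then give $\delta_h^{n+1,0}G=O(h^{2n+2})$ on $[B]$, which implies $(\ast_{n+1,2n+2})$. Induction finishes the proof. ∎

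In particular $H_j$, being a Taylor coefficient of $F$, is a class function on $H^j$.

## 3. Proof of Theorem 1

Put $m=N-1$ and $c_N=1$, and define
$$
X^h=\sum_{j\le N}c_j\,h^{-2j}\delta_h^{j,1}Y.
$$
We have $Y=\partial(1-h^2\partial^2)^{-1}u+\partial\nabla G$. The $n$th $h$-derivative of the symbol of the first term is $O(|\xi|^{n+1})$. Since $2N=2m+2$, Lemma 2.2(a) and (2.6) give the following as $h\to0$.

**(A)** $X^h\to X$ in $H^{-m-3}$, uniformly on precompact subsets of $H^m$, and boundedly on bounded subsets. For smooth $u$, $X^h(u)\to X(u)$ in $H^{-m-1}$.

Fix an open ball $B\subset H^m$ centred at $0$. By Lemmas 2.2 and 2.3, for small $h>0$ the field $X^h$ is smooth on a neighbourhood of $[B]$ in $H^m$. By Lemma 2.1 each integral curve stays in one class, which is compact. So the flows $\Phi^h_t$ are global on $[B]$. They commute, again by Lemma 2.1.

**Existence and continuity.** By commutativity,
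$$
\Phi^h_tu_0-\Phi_t^{\tilde h}u_0=\int_0^t(X^h-X^{\tilde h})(\Phi^h_\tau\Phi^{\tilde h}_{t-\tau}u_0)\,d\tau .
$$
Let $u_0$ range over a compact subset $\mathcal K$ of $H^s$, and choose $B\supset\mathcal K$. All arguments above lie in $[\mathcal K]$, which is precompact in $H^s$. By (A), $\Phi^h_tu_0$ converges in $H^{-m-3}$, uniformly for $|t|\le T$ and $u_0\in\mathcal K$.

On $[\mathcal K]$, convergence in $H^{-m-3}$ is equivalent to convergence in $H^s$. Hence the limit $S(t)u_0$ is jointly continuous in $H^s$. It stays in the class of $u_0$, so Lemma 2.3 gives the uniform bound. By (A) it solves the equation. This proves (a).

**Uniqueness.** The key point is that the linearized approximate flow is bounded on $H^{-m-1}$, the space containing the nonlinearity.

Fix $h$, and let $v\in[B]$ and $f\in H^m$. At each of the finitely many parameters used in $X^h$, the symmetry of the Hessian and Lemma 2.2(b) give
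$$
|\langle dY(v)f,\varphi\rangle|=|\langle f,dp(v)\varphi'\rangle|\le C_h\|f\|_{H^{-m-1}}\|\varphi\|_{H^{m+1}} .
$$
By Gronwall's inequality,
$$
\|d\Phi^h_t(v)f\|_{H^{-m-1}}\le e^{C_h|t|}\|f\|_{H^{-m-1}}\qquad(v\in B). \tag{3.1}
$$
Commutativity gives $d\Phi_t^h(v)X^{\tilde h}(v)=X^{\tilde h}(\Phi_t^hv)$. Let $\tilde h\to0$, using (A) and (3.1). We obtain
$$
d\Phi^h_t(v)X(v)=X(\Phi^h_tv)\qquad\text{for smooth }v\in B. \tag{3.2}
$$

Now let $u\in L^\infty(I;H^m)$ be a solution. Since $u_t\in L^\infty H^{-m-3}$, it has a representative that is bounded and weakly continuous in $H^m$. Choose $B$ to contain its range.

Let $P_n$ be the projection onto frequencies $|\xi|\le n$, let $u_n=P_nu$, and let $\mathcal N$ be the nonlinear part of $X$. Then $u_n$ is a Lipschitz curve of trigonometric polynomials in $B$, and
$$
\partial_\tau u_n=X(u_n)+e_n,\qquad e_n=P_n\mathcal N(u)-\mathcal N(u_n).
$$
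The map $\mathcal N:H^m\to H^{-m-1}$ is continuous and bounded on bounded sets. So $e_n(\tau)\to0$ in $H^{-m-1}$ for every $\tau$, with a uniform bound.

Differentiate $\tau\mapsto\Phi^h_{t-\tau}u_n(\tau)$ and use (3.2):
$$
u_n(t)-\Phi^h_tu_n(0)=\int_0^t\Big[(X-X^h)(\Phi^h_{t-\tau}u_n(\tau))+d\Phi^h_{t-\tau}(u_n(\tau))\,e_n(\tau)\Big]d\tau .
$$
Let $n\to\infty$ with $h$ fixed. The last term disappears by (3.1), so in $H^{-m-3}$
$$
u(t)-\Phi^h_tu(0)=\int_0^t(X-X^h)(\Phi^h_{t-\tau}u(\tau))\,d\tau .
$$
Finally let $h\to0$. For fixed $\tau$, the argument lies in the class of $u(\tau)$, which is compact in $H^m$. So the integrand tends to $0$ by (A). It is uniformly bounded because $[B]$ is bounded. Dominated convergence gives $u(t)=S(t)u(0)$. ∎

## 4. Proof of Theorem 2

Again let $m=N-1$.

**The coefficient $\alpha_N$.** At a constant $u=b$, (2.2) and (2.3) give $a_\pm=b\gamma$ and $\gamma=(1+4\sigma h^2b^2)^{-1/2}$. Linearize the second and third identities of (2.3) at this constant. On a frequency $\xi\ne0$, the Hessian $dp$ acts as multiplication by
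$$
(1+4\sigma h^2b^2)^{-1/2}\,(1+h^2\xi^2+4\sigma h^2b^2)^{-1}.
$$
Its $b^2$ coefficient is $-2\sigma h^2(1+h^2\xi^2)^{-1}-4\sigma h^2(1+h^2\xi^2)^{-2}$. The $h^{2N}$ coefficient of this is $(-1)^N(4N+2)\sigma\xi^{2m}$.

By (1.3), the coefficient of $b^2\xi^{2m}$ in the Hessian of $H_N$ is $2\alpha_N$. Therefore $2\alpha_N=(4N+2)\sigma$.

**The defect does not depend on $x$.** Let $u_n=S_N(t)u_{0,n}$. This sequence is bounded in $L^\infty H^m$, and its time derivative is bounded in $L^\infty H^{-m-3}$. After passing to a subsequence, the following hold on $[-T,T]$:

* $u_n\to u$ in $C_tH^s$ for all $s<m$, and hence in $C_tC^{m-1}_x$;
* $\nabla G_N(u_n)\to g$ weak-$*$ in $L^\infty H^{-m}$;
* $\|\partial^m(u_n-u)(t)\|^2\to\mu(t)$ weak-$*$ in $L^\infty$.

Let $Z_n$ be the mean-zero primitive of $u_n-u-\int(u_n-u)$. It is bounded in $L^\infty H^N$ and tends to $0$ in $C_tH^m$. It satisfies
$$
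\partial_tZ_n=(-1)^N\partial^{2N+1}Z_n+r_n,
$$
with $r_n$ bounded in $L^\infty H^{-m}$.

For $\varphi\in C_c^\infty((-T,T)\times\mathbb T)$ and $Z$ smooth in $x$, integration by parts gives
$$
(-1)^N\!\int\varphi Z\,\partial^{2N+1}Z=-(N+\tfrac12)\int\varphi_x(\partial^NZ)^2+O_\varphi(\|Z\|_{H^m}\|Z\|_{H^N}).
$$
Test the equation for $P_LZ_n$ against $\varphi P_LZ_n$, and let $L\to\infty$. This yields
$$
\Big|\iint\varphi_x(\partial^NZ_n)^2\Big|\lesssim_\varphi\|Z_n\|_{L^\infty H^m}\big(\|Z_n\|_{L^\infty H^N}+\|r_n\|_{L^\infty H^{-m}}\big)\to0 .
$$
Every test function is its spatial mean plus an $x$-derivative. Hence $(\partial^m(u_n-u))^2\to\mu(t)$ weakly as measures on $(-T,T)\times\mathbb T$.

**Identification of the limit.** Passing to the limit in (1.3) gives $g=\nabla G_N(u)+2\alpha_N\mu u$. Thus
$$
u_t=X_N(u)+2\alpha_N\mu(t)u_x .
$$
A time-dependent translation removes the last term. By Theorem 1(b),
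$$
u(t)=(S_N(t)u_0)\Big(\cdot+2\alpha_N\int_0^t\mu(\tau)\,d\tau\Big).
$$
In particular $H_m(u(t))=H_m(u_0)$. The functional $G_m$ is weakly sequentially continuous on $H^m$. So, for each $t$,
$$
\|\partial^m(u_n-u)(t)\|^2=2H_m(u_n(t))-2H_m(u(t))+o(1)=2H_m(u_{0,n})-2H_m(u_0)+o(1)\to\mu_0 .
$$
Hence $\mu\equiv\mu_0$. The limit does not depend on the subsequence, and the first assertion follows.

**Ill-posedness.** Let $s<m$ and $u_0\in H^s$, with $\hat u_0(\xi)\ne0$ for some $\xi\neq0$. Suppose that the solutions converge in $C([0,T];\mathcal D')$ for every sequence of smooth data tending to $u_0$ in $H^s$. By interlacing sequences, the $\xi$th Fourier coefficients have a common continuous limit $f(t)$, and $f(0)\ne0$.

Take smooth $v_j\to u_0$ in $H^s$. Compare them with $v_j+n_j^{-m}\cos(n_jx)$, which also tend to $u_0$ if $n_j\to\infty$. If $n_j$ grows fast enough, the first assertion with $\mu_0=1/2$ gives $f(t)=e^{i\xi(2N+1)\sigma t}f(t)$. This is false for small $t>0$. ∎

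## 5. Proof of Theorem 3

We write the renormalized vector field as a field that is smooth on $L^2$, plus a series $\sum\omega_mT_m$. Each $T_m$ has size $O(m^{-2})$ in $H^{-2}$ and has an $8\pi$-periodic flow. Periodicity makes the size of $\omega_m$ irrelevant.

In this section $m,n$ are summation indices, $r=N-2$, and $d=2r+3=2N-1$. Put
$$
\Sigma=\{\operatorname{dist}(z,\mathbb Z)>\tfrac18\},\quad \mathbb D_m=\{|z-m|\le\tfrac14\},\quad\Gamma_m=\partial\mathbb D_m,\quad C_K=\{|z|=K+\tfrac12\}.
$$
The symbol $\oint$ denotes a counterclockwise integral **divided by $2\pi i$**. Note that $\beta$ is bounded on $\Sigma$.

For admissible $(z,u)$ define
$$
k(z)=z-4\sigma F/z,\qquad \mathcal Y(z)=Y/z^2 .
$$
Then $k$ is odd, $\mathcal Y$ is even, and both commute with complex conjugation. Also $|k-z|\le4\|u\|\varepsilon$.

By (2.3), $Y=(h^2Y)''+(u\gamma)'$, and both $h^2Y$ and $\gamma$ are bounded by absolute constants. Therefore
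$$
\|\mathcal Y(z)\|_{H^{-2}}\lesssim(1+\|u\|)\,|z|^{-2}. \tag{5.1}
$$

### Step 1. Localization

Put
$$
\eta_m(u)=|\hat u(m)|^2+\|u\|\Big(\sum_\xi\frac{|\hat u(\xi)|}{1+|\xi-m|}\Big)^3 .
$$
Since $\ell^2*\ell^{6/5}\subset\ell^3$, the map $u\mapsto(\eta_m)$ is continuous from $L^2$ to $\ell^1$.

Fix a small $\tau>0$ depending only on $N$. A *patch* is a bounded open set $\mathcal U\subset L^2$ that is a union of classes, together with an integer $K\ge1$, such that for all $u\in\mathcal U$:

* $(z,u)$ is admissible and $|k(z)-z|\le\tau$ whenever $z\in\Sigma$ and $|z|>K$;
* $\sum_{m>K}\eta_m(u)\le\tau$.

On a patch, $k(z)$ is a class function, by the identity theorem.

For positive integers $M$ and $j\ge j_M$, consider the set
$$
\{u:\ \|u\|<M,\ \ |H_0(u)-F(1/j;u)|<\tau_M\}.
$$
By (2.4) and (2.5), its elements satisfy $\|(1-P_j)u\|^2\lesssim\tau_M+M^4/j$. Take $\tau_M$ small and $j_M$ large. Then $(1-P_j)u$ contributes as little as we wish to $\varepsilon$ on $\Sigma$, and to $\sum\eta_m$. The contribution of $P_ju$ for $|z|>K$, or for $m>K$, tends to $0$ uniformly as $K\to\infty$. So this set is a patch for some $K$.

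These patches cover $L^2$, since $F\to H_0$ as $h\to0$. Enumerate them as $\mathcal U_i$. From their definition, $\mathcal U_i=\{\theta_i>0\}$ for continuous class functions $0\le\theta_i\le2^{-i}$. With $\theta=\sup_i\theta_i$, the functions
$$
\chi_i=\frac{(2\theta_i-\theta)_+}{\sum_l(2\theta_l-\theta)_+}
$$
form a locally finite partition of unity by continuous class functions, and $\operatorname{supp}\chi_i\subset\mathcal U_i$.

In Steps 2–5 we work in one patch, and $m,n>K$.

### Step 2. The monodromy matrix

Let
$$
\mathsf J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \mathsf E=\begin{pmatrix}0&1\\ \sigma&0\end{pmatrix},\quad U(z)=-\tfrac{iz}2\mathsf J-u\mathsf E,\quad \mathcal Q(z)=\begin{pmatrix}\gamma&-2ha_+\\-2\sigma ha_-&-\gamma\end{pmatrix}.
$$
By (2.2) and (2.3), $\mathcal Q'=[U,\mathcal Q]$ and $\mathcal Q^2=I$.

Let $\mathcal M(x,z)$ be the transfer matrix of $\psi'=U\psi$ from $x$ to $x+2\pi$. It is entire in $z$. By (1.2), the vectors $(hw_+,1)$ and $(1,-\sigma hw_-)$ are scalar multiples of solutions with Floquet multipliers $e^{i\pi k}$ and $e^{-i\pi k}$. They are also eigenvectors of $\mathcal Q$, with eigenvalues $-1$ and $1$. Hence
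$$
\mathcal M=\cos(\pi k)\,I-i\sin(\pi k)\,\mathcal Q. \tag{5.2}
$$
It follows that $\Delta=\cos\pi k$ and $V=\sin(\pi k)\mathcal Y=\frac i4(\mathcal M_{12}-\sigma\mathcal M_{21})$ extend to entire functions of $z$.

By Cauchy's estimate, $k'=1+O(\tau)$ where $|z|\ge K+\frac12$ and $\operatorname{dist}(z,\mathbb Z)\ge\frac14$. Here primes on $k$ and $\Delta$ denote $z$-derivatives. By the maximum principle,
$$\Delta=\cos\pi z+O(\tau),\qquad \Delta'=-\pi\sin\pi z+O(\tau)\qquad\text{on }\mathbb D_m.$$
We draw two conclusions.

**(i)** By Rouché's theorem, $\Delta'$ has exactly one zero $\lambda_m$ in $\mathbb D_m$. It is simple and real, satisfies $|\lambda_m-m|\le\frac18$, and is a continuous class function. The even function
$$W=\mathcal Y/k'=-\pi V/\Delta'$$
is therefore holomorphic on $|z|\ge K+\frac12$, apart from at most simple poles at the points $\pm\lambda_m$.

**(ii)** The functions $(k-m)^2$ and $(k-m)\mathcal Y$ extend holomorphically from $\Gamma_m$ to $\mathbb D_m$.

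To see (ii), define $g$ by $g(\zeta^2)=\cos\pi\zeta$. It is univalent on the unit disc. On $\mathbb D_m$, the function $(-1)^m\Delta$ is within $O(\tau)$ of $g((z-m)^2)$. So $g^{-1}((-1)^m\Delta)$ is defined there and extends $(k-m)^2$. Finally, $(k-m)\mathcal Y=V\,(k-m)/\sin\pi k$, and the last quotient is a holomorphic function of $(k-m)^2$.

### Step 3. Periodic flows

Consider vector fields $v\mapsto\oint f(z)\mathcal Y(z;v)\,dz$, where the contour is $C_K$ or $\Gamma_m$, and $f$ is continuous, independent of $v$, and satisfies $f(\bar z)=\overline{f(z)}$.

These fields are real and smooth on the patch. By Lemma 2.1 they commute and preserve classes. Their flows are global, because classes are compact. Put
$$T_m=\oint_{\Gamma_m}\mathcal Y\,dz .$$

**Lemma 5.1.** The flow of $T_m$ is $8\pi$-periodic. Consequently, for every $t\in\mathbb R$,
$$
\|e^{tT_m}v-v\|_{H^{-2}}\lesssim(1+\|v\|)\,m^{-2}.
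$$

*Proof.* Let $u(t)$ be an integral curve. For $\zeta\notin\pm\Gamma_m$ set
$$
\mathcal V(\zeta)=\frac1{4i}\oint_{\Gamma_m}\Big(\frac{\mathcal Q(z)}{z-\zeta}-\frac{\mathcal Q(-z)}{z+\zeta}\Big)dz .
$$
We have $U(z)-U(\zeta)=-\frac i2(z-\zeta)\mathsf J$ and $[\mathsf J,\mathcal Q(z)+\mathcal Q(-z)]=8\mathcal Y\mathsf E$. Together with $\mathcal Q'=[U,\mathcal Q]$, these give
$$
\mathcal V_x-[U(\zeta),\mathcal V]=-T_m\mathsf E=U_t .
$$

Solve $\Omega_t=\mathcal V\Omega$, $\Omega|_{t=0}=I$, in the algebra of $H^1(\mathbb T)$ matrices. Then $\Xi=\Omega_x-U(t)\Omega+\Omega U(0)$ satisfies $\Xi_t=\mathcal V\Xi$ and vanishes at $t=0$. So
$$
\Omega_x=U(t)\Omega-\Omega U(0). \tag{5.3}
$$
Since $\Omega$ is periodic in $x$, this implies $\mathcal M(t)\Omega=\Omega\mathcal M(0)$.

The matrix $\mathcal Q$ is holomorphic near $\pm\Gamma_m$. So $\mathcal V$ and $\Omega$ continue analytically to these circles from each side, and there
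$$\mathcal V_{\rm in}-\mathcal V_{\rm out}=\pm\mathcal Q/(4i).$$
On the circles, $k$ is conserved and $\sin\pi k\ne0$. Thus (5.2) gives $\mathcal Q(t)\Omega_{\rm out}=\Omega_{\rm out}\mathcal Q(0)$. It follows that
$$
\Omega_{\rm in}=\Omega_{\rm out}\exp\big(\pm t\,\mathcal Q(0)/(4i)\big),
$$
because both sides solve the same initial value problem in $t$.

At $t=8\pi$ the exponential is $I$, since $\mathcal Q^2=I$. So $\Omega(8\pi)$ is entire in $\zeta$. It tends to $I$ at infinity, because $\mathcal V=O(1/\zeta)$. By Liouville's theorem $\Omega(8\pi)=I$, and (5.3) gives $u(8\pi)=u(0)$.

For the estimate, reduce $t$ to $[0,8\pi)$ and use (5.1). ∎

### Step 4. The frequencies

For $j\le2N+1$ put
$$L_m^j[\varphi]=\oint_{\Gamma_m}(k-m)^j\varphi\,k'\,dz.$$
Then $L_m^0[W]=T_m$. By (ii), $L_m^j[W]=0$ for odd $j$.

If $j$ is even and $\varphi$ is holomorphic near $\mathbb D_m$, we claim that
$$
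|L_m^j[\varphi]|\lesssim_N\eta_m\sup_{\Gamma_m}|\partial_z\varphi|. \tag{5.4}
$$
Indeed, integration by parts gives
$$
L^j_m[\varphi]=-\frac1{j+1}\oint_{\Gamma_m}(k-m)\cdot(k-m)^j\,\partial_z\varphi\,dz,
$$
and $(k-m)^j\partial_z\varphi$ is holomorphic in $\mathbb D_m$. By (2.4),
$$
k=z-2\sigma\sum_\xi\frac{z\,|\hat u(\xi)|^2}{z^2-\xi^2}+O(\|u\|\varepsilon^3).
$$
So on $\Gamma_m$, the factor $k-m$ is within $O(\eta_m)$ of a function holomorphic in $\mathbb D_m$. This proves (5.4).

Let $\mathcal P(k)=k^{2N+1}$ if $N\ge3$. If $N=2$, let
$$\mathcal P(k)=k^5+5ak^3+5a^2k,\qquad a=4\sigma H_0.$$
Define
$$
\mathcal L_m=\sum_{j\ge2\text{ even}}\frac{\mathcal P^{(j)}(m)}{j!}L_m^j,\qquad \Theta(z,\zeta)=\frac{\zeta^{2r+1}}{z^{2r}(z^2-\zeta^2)},\qquad\varphi_n(z)=2\Theta(z,\lambda_n).
$$
The coefficients in $\mathcal L_m$ are $O(m^d)$.

If $m\ne n$, then $|m-n|^{-1}\le2n/m$. So on $\Gamma_m$ we have $|\varphi_n|\lesssim(n/m)^{2r+2}$ and $|\partial_z\varphi_n/\varphi_n|\lesssim n/m$. By (5.4),
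$$
|L_m^j[\varphi_n]|\lesssim_N\eta_m\,(n/m)^d\qquad(m\ne n,\ j\text{ even}). \tag{5.5}
$$
On $\Gamma_n$ the function $\varphi_n$ is bounded, and its residue at $\lambda_n$ is $1$. So $L_n^0[\varphi_n]=1+O(\tau)$ and $L_n^j[\varphi_n]=O(1)$.

We choose real numbers $\nu_m=O(m^d)$ such that $\Lambda_m=\mathcal L_m+\nu_mL_m^0$ satisfies
$$
\sum_{m>K}\Lambda_m[\varphi_n]=0\qquad\text{for all }n>K. \tag{5.6}
$$
With $x_m=m^{-d}\nu_m$, this is the real linear system
$$
\sum_m(m/n)^dL_m^0[\varphi_n]\,x_m=-n^{-d}\sum_m\mathcal L_m[\varphi_n].
$$
By (5.5), its matrix is $I+O(\tau)$ as an operator on $\ell^\infty$, and its right side is bounded. So it has a unique bounded solution, with a bound that is uniform on the patch.

Each $\nu_m$ is a class function. It is also continuous on the patch. Indeed, if $u_l\to u$, the individual terms of the system converge. The sums have uniformly small tails, because $\eta(u_l)\to\eta(u)$ in $\ell^1$. So every coordinatewise limit point of $x(u_l)$ solves the system for $u$, and equals $x(u)$.

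For $\zeta\in C_K$ put
$$
\omega_m=2(\mathcal P(m)-\nu_m),\qquad f(\zeta)=\mathcal P(k(\zeta))+\frac2{k'(\zeta)}\sum_{m>K}\Lambda_m[\Theta(\cdot,\zeta)].
$$
On $\Gamma_m$ we have $|\partial_z\Theta|\lesssim_Km^{-d}$, so the terms of the series are $O_K(\eta_m)$. Hence $\omega_m\in\mathbb R$ and $f\in C(C_K)$ are $L^2$-continuous class functions on the patch. Also $f(\bar\zeta)=\overline{f(\zeta)}$.

### Step 5. Decomposition of the vector field

**Lemma 5.2.** There are real class functions $c_j$ on the smooth elements of the patch such that
$$
X_N+\sum_{j<N}c_jX_j=\oint_{C_K}f\,\mathcal Y\,d\zeta+\sum_{m>K}\omega_mT_m . \tag{5.7}
$$
The series converges in $C(\mathbb T)$, uniformly on each class of smooth functions. If $N=2$, then $c_1=0$ and $c_0=-20\sigma H_1$.

*Proof.* Let $u$ be smooth. Its class is bounded in every $H^s$, and all estimates below are uniform on it.

The partial sum $y^J=h\sum_{j\le J}h^jw_j$ solves (2.1) up to an error $O(|h|^{J+1})$ in $A$, for $z\in\Sigma$. For large $|z|$ it lies in the contraction ball, so $\|y-y^J\|_A\lesssim|h|^{J+1}$. We therefore have expansions to all orders, as $z\to\infty$ with $\operatorname{dist}(z,\mathbb Z)\ge\frac14$:
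$$
k\sim z-4\sigma\sum_jH_jz^{-2j-1},\qquad\mathcal Y\sim\sum_jX_jz^{-2j-2},\qquad W\sim\sum_jV_jz^{-2j-2}.
$$
Here $V_j$ is a linear combination of $X_0,\dots,X_j$ whose coefficients are real polynomials in the $H_i$.

The partial sums of these expansions are holomorphic in $\mathbb D_m$. Hence $T_m$ and $Z_m:=\operatorname{Res}_{\lambda_m}W$ decay faster than any power of $m$. For the same reason, (5.4) holds with $\eta_m$ replaced by $C_Jm^{-J}$, for any $J$. Together with (5.5), this makes all the sums below absolutely convergent.

The expansions give
$$
\lim_{K'\to\infty}\oint_{C_{K'}}\mathcal P(k)\mathcal Y\,dz=X_N+\sum_{j<N}q_jX_j, \tag{5.8}
$$
where the $q_j$ are real polynomials in the $H_i$. For $N=2$ we have $k=z-a/z-4\sigma H_1/z^3+O(z^{-5})$, and so
$$\mathcal P(k)=z^5-20\sigma H_1z+O(z^{-1}).$$
In this case $q_1=0$ and $q_0=-20\sigma H_1$.

Deform $C_{K'}$ to $C_K$ and the circles $\pm\Gamma_m$. Opposite circles contribute equally, by parity. On $\Gamma_m$, expand $\mathcal P$ about $m$; the odd powers of $k-m$ contribute nothing. So (5.8) equals
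$$
\oint_{C_K}\mathcal P(k)\mathcal Y\,dz+2\sum_m\big(\mathcal P(m)T_m+\mathcal L_m[W]\big)
=\oint_{C_K}\mathcal P(k)\mathcal Y\,dz+\sum_m\omega_mT_m+2\sum_m\Lambda_m[W]. \tag{5.9}
$$

Now fix $z\in\Gamma_m$. Apply the residue theorem to $\zeta\mapsto\Theta(z,\zeta)W(\zeta)$ between $C_K$ and $C_{K'}$. The poles $\pm z$ contribute $-W(z)$, and the poles $\pm\lambda_n$ contribute $\varphi_n(z)Z_n$. The outer integral tends to $-\sum_{j<r}V_jz^{-2j-2}$. Hence
$$
W(z)=\sum_{j<r}V_jz^{-2j-2}+\oint_{C_K}\Theta(z,\zeta)W(\zeta)\,d\zeta+\sum_{n>K}\varphi_n(z)Z_n .
$$
Apply $2\sum_m\Lambda_m$. The last sum disappears by (5.6). Substituting into (5.9) gives (5.7), with
$$
\sum_{j<N}c_jX_j=\sum_{j<N}q_jX_j-2\sum_{j<r}\Big(\sum_m\Lambda_m[z^{-2j-2}]\Big)V_j .
$$
If $N=2$, then $r=0$ and the last sum is empty. ∎

### Step 6. Construction of the flow

Attach the index $i$ to the objects constructed on $\mathcal U_i$. For smooth $u$ put $c_j=\sum_i\chi_ic_{i,j}$. These are class functions, so the flows of Theorem 1 conserve them. For $N=2$ we still have $c_1=0$ and $c_0=-20\sigma H_1$.

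For $u_0\in L^2$ and an integer $L$, let $\Psi^L_tu_0$ be the integral curve from $u_0$ of the field
$$
v\longmapsto\sum_i\chi_i(u_0)\Big(\oint_{C_{K_i}}f_i(\zeta;u_0)\,\mathcal Y(\zeta;v)\,d\zeta+\sum_{K_i<m\le L}\omega_{i,m}(u_0)\,T_m(v)\Big). \tag{5.10}
$$
This is a finite sum of fields from Step 3. So the curve is global and stays in the class of $u_0$.

The sum over $i$ is locally finite, and the coefficients depend continuously on $u_0$. By continuous dependence for ODEs, $(t,u_0)\mapsto\Psi^L_tu_0$ is continuous in $L^2$.

Since the fields commute, $\Psi_t^{L+1}u_0$ either equals $\Psi^L_tu_0$ or is obtained from it by flowing along $T_{L+1}$ for some time. Lemma 5.1 gives
$$
\sup_{t\in\mathbb R}\|\Psi^{L+1}_tu_0-\Psi_t^Lu_0\|_{H^{-2}}\lesssim(1+\|u_0\|)\,L^{-2}.
$$
So $\Psi^L$ converges in $H^{-2}$, uniformly for $t\in\mathbb R$ and bounded $u_0$. The limit $\Psi$ is jointly continuous into $H^{-2}$. It preserves classes, because they are compact.

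If $u_0$ ranges over a compact subset of $H^s$, $s\ge0$, then all values $\Psi^L_tu_0$ and $\Psi_tu_0$ lie in a precompact subset of $H^s$, by Lemma 2.3. Hence both the convergence and the joint continuity hold in $H^s$.

Finally, let $u_0$ be smooth. By Lemma 5.2, the fields (5.10) converge to $X_N+\sum_jc_j(u_0)X_j$, uniformly on the class of $u_0$. So $\Psi_tu_0$ solves the renormalized equation, and by Theorem 1(b) it is the unique solution. The group law and the uniqueness of the extension follow from the density of smooth functions. ∎
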